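\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{On the stability of finite energy Schr\"odinger maps from $T^1$ to $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite energy Schr\"odinger map from $T^1$ to $S^2$ is Lipschitz stable in $L^2$, modulo translations, among all weak solutions in $L^\infty(H^{1/2})$. The Lipschitz constant depends only on the time $T$ and on the initial energy $E$ of that one solution, and it is at most $\exp(ET/4\pi)$ times a polynomial in $T$. Jerrard and Smets had obtained such an estimate around solutions in $H^3$. We also show that $H^1$ cannot be replaced by any $H^\alpha$ with $\alpha<1$, and that the factor $1/4\pi$ cannot be lowered.
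\end{abstract}

\section{Introduction}

This paper deals with the Schr\"odinger map equation
\begin{equation}\label{eq:SM}
\pa_t u=\pa_s(u\times\pa_s u)
\end{equation}
for maps $u:I\times T^1\to S^2$, where $I=(-T,T)$ and $T^1=\R/2\pi\Z$. By a solution we mean a distributional solution in $L^\infty(I,H^{1/2}(T^1,S^2))$. We always use the representative which is weakly continuous in $H^{1/2}$, and hence continuous in $L^2$. We write $\|\cdot\|_q$ for the norm of $L^q(0,2\pi)$, and $E(u):=\|\pa_su\|_2^2$ for the energy.

Jerrard and Smets \cite[Theorem 1]{JS1} proved that a solution $u\in\cC(I,H^3)$ is Lipschitz stable in $L^2$ among all solutions, up to a time dependent translation. Their constant depends on $T$ and on $\|\pa_{sss}u(0,\cdot)\|_2$. Our main result shows that the energy suffices.

\begin{thm}\label{thm:main}
Let $u,v\in L^\infty(I,H^{1/2}(T^1,S^2))$ be solutions of \eqref{eq:SM}, and assume that $E:=E(u(0,\cdot))$ is finite. There is a continuous $\sigma:I\to\R$, with $\sigma(0)=0$, such that for all $t\in I$
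$$
\|v(t,\cdot)-u(t,\cdot+\sigma(t))\|_2\le C(1+T)^C\exp\Big(\frac{ET}{4\pi}\Big)\,\|v(0,\cdot)-u(0,\cdot)\|_2,
$$
where $C$ depends only on $E$. If $v(0,\cdot)=u(0,\cdot)$, one may take $\sigma\equiv0$.
\end{thm}

Both the regularity and the exponential rate are optimal. For a smooth solution $u$ and $t>0$, set
$$
K(u,t):=\sup_{v\ne u}\ \min_{\sigma\in\R}\ \frac{\|v(t,\cdot)-u(t,\cdot+\sigma)\|_2}{\|v(0,\cdot)-u(0,\cdot)\|_2},
$$
where the supremum is over smooth solutions.

\begin{thm}\label{thm:sharp}
i) There are smooth solutions $u_j$ such that $u_j(0,\cdot)$ converges to a constant in $H^\alpha$ for every $\alpha<1$, while $K(u_j,t)\to\infty$ for every $t>0$.

ii) If $E=4\pi k^2$ for an integer $k\ge1$, there is a smooth solution of energy $E$ with $K(u,t)\ge\exp(Et/4\pi)$ for all $t>0$. For any $E\ge8\pi$, there is one with $K(u,t)\ge\exp((E/4\pi-2)t)$.
\end{thm}

\begin{rem}
No norm of $v$ enters the constant in Theorem \ref{thm:main}, and $v$ may have infinite energy. By \cite[Theorem 2]{JS1}, the shift $\sigma$ is needed even when $u$ is smooth. We do not know whether the factor $(1+T)^C$ can be removed.
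\end{rem}

\subsection{Three auxiliary equations: Lax pair, Bicycle, Riccati}\label{sub:three}

We identify $a\in\C^3$ with the traceless matrix
$$
\frac1{2i}\begin{pmatrix}a_3&a_-\\a_+&-a_3\end{pmatrix},\qquad a_\pm:=a_1\pm ia_2,
$$
so that $[a,b]=a\times b$ and $e^{\phi e_3}={\rm diag}(e^{-i\phi/2},e^{i\phi/2})$. The products $\cdot$ and $\times$ are extended bilinearly. They are preserved by $\Ad_ga:=gag^{-1}$ for $g\in SL_2(\C)$. Throughout, $\la=x+iy$ is a complex parameter and $\jy:=1+|y|$.

Let $v$ be a solution, smooth for the moment, and let $J:=v\times\pa_sv$. Equation \eqref{eq:SM} is the compatibility condition of Takhtajan's Lax pair \cite{Ta},
\begin{equation}\label{eq:lax}
\pa_s\Phi=\la v\,\Phi,\qquad\pa_t\Phi=(\la J-\la^2v)\,\Phi,\qquad\Phi(0,0,\la)=1.
\end{equation}
The solution $\Phi(t,s,\la)\in SL_2(\C)$ is entire in $\la$. With $M(\la):=\Phi(0,2\pi,\la)$,
\begin{equation}\label{eq:sym}
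\Phi(t,s,0)=1,\quad\Phi(t,s,\bar\la)^*=\Phi(t,s,\la)^{-1},\quad\Phi(t,s+2\pi,\la)=\Phi(t,s,\la)M(\la).
\end{equation}

The \emph{direction} of $\zeta\in\C^2\setminus\{0\}$ is the vector $n\in S^2$ such that $n\cdot a=2i\,\zeta^*a\zeta/|\zeta|^2$ for all $a$. If $\zeta=\Phi\zeta_0$ with $\zeta_0$ constant, then \eqref{eq:lax} gives
\begin{gather}
\pa_sn=x\,v\times n+y\big(v-(v\cdot n)n\big),\label{eq:bike}\\
\pa_s\log|\zeta|^2=y\,n\cdot v,\qquad\pa_t\log|\zeta|^2=y\,n\cdot J-2xy\,n\cdot v.\label{eq:log}
\end{gather}
For $x=0$, \eqref{eq:bike} is the bicycle equation, see \cite{BLPT}. If $M\zeta_0=\mu\zeta_0$, we call $\zeta$ a \emph{Floquet solution}. Its direction is then periodic, and at all times
\begin{equation}\label{eq:cons}
y\int_0^{2\pi}n\cdot v\,ds=\log|\mu|^2.
\end{equation}

Let $u\in H^1(T^1,S^2)$. Solving $\pa_sG=(u\times\pa_su)G$ in $SU(2)$, with $\Ad_{G(0)}e_3=u(0)$, yields a \emph{parallel frame}. Right multiplication by $e^{-\theta se_3}$, for a suitable $\theta\in\R$, turns it into a \emph{periodic frame}, which satisfies
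\begin{equation}\label{eq:frame}
\Ad_Ge_3=u,\qquad-G^{-1}\pa_sG=\theta e_3+\psi,\qquad\Ad_G\psi=-u\times\pa_su.
\end{equation}
In particular $\psi_3=0$ and $|\psi|=|\pa_su|$. In this frame the equation $\pa_s\zeta=\la v\zeta$ has coefficient $a:=\la\Ad_G^{-1}v+\theta e_3+\psi$. Suppose that $z_\pm$ are small periodic solutions of the Riccati equations
\begin{equation}\label{eq:ric}
\pa_sz_\pm=\pm ia_3z_\pm-\tfrac i2a_\pm+\tfrac i2a_\mp z_\pm^2.
\end{equation}
Then the columns of $G\,Z(z_+,z_-)$ are proportional to Floquet solutions, where
$$
Z(z_+,z_-):=(1-z_+z_-)^{-1/2}\begin{pmatrix}1&z_-\\z_+&1\end{pmatrix}.
$$
Their directions $n_\pm$ satisfy $|n_\pm\mp u|=2|z_\pm|(1+|z_\pm|^2)^{-1/2}$. To solve \eqref{eq:ric} we use the operators $\cG_\pm:=(\pa_s\mp i(\la+\theta))^{-1}$ on $T^1$. Their kernels are $e^{\pm i(\la+\theta)s}/(1-e^{\pm2\pi i(\la+\theta)})$, $0<s<2\pi$, so that
\begin{equation}\label{eq:green}
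\|\cG_\pm f\|_\infty\le C(c)\|f\|_1\qquad\text{if }\dist(\la+\theta,\Z)\ge c>0.
\end{equation}

\subsection{Comments on earlier work}\label{sub:earlier}

Weak solutions of finite energy were constructed by Sulem, Sulem and Bardos \cite{SSB} in 1986. By their work and that of Zhou, Guo and Tan \cite{ZGT} in 1991, smooth data give unique global smooth solutions, which conserve the energy. We denote this smooth flow by $\cF_t$. In a periodic frame, $\psi_+$ solves the cubic NLS up to a phase and a uniform translation, and the frame is recovered from $\psi_+$ by a linear ODE \cite{Ha,CSU,RRS}. In particular, smooth families of smooth data give smooth families of solutions. We need nothing else from the Cauchy theory.

Uniqueness in $H^2$ is due to Chang, Shatah and Uhlenbeck \cite{CSU} and to McGahagan \cite{McG}. In 2014, Chousionis, Erdo\u gan and Tzirakis \cite{CET} treated data with zero mean and trivial holonomy. They proved well-posedness in $H^\alpha$ for $\alpha>3/2$, and at the level of $H^1$ they constructed weak solutions which are unique in a class tied to the NLS flow. These results require regularity of both solutions being compared.

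The estimate of \cite{JS1} is of a different nature, since its constant ignores $v$. It rests on a Gronwall inequality for the binormal curvature flow, also used in \cite{JS2}. The rate in that inequality involves $\|\pa_{ss}u\|_\infty$, which explains the $H^3$ hypothesis and leads to a constant that is doubly exponential in time. We are not aware of an earlier result which weakens this hypothesis.

Our tools come from the integrable theory. The use of conserved spectral quantities at large $|\la|$ to control rough solutions goes back to Killip, Vi\c san and Zhang \cite{KVZ} and Koch and Tataru \cite{KT}; see \cite{CKV} for an application to weak solutions of KdV. Linearized equations have been solved by squared eigenfunctions since Kaup \cite{Ka}; see Calini and Ivey \cite{CI} for finite gap potentials and Bilman and Miller \cite{BM} for contour integral formulas. Producing solutions by Birkhoff factorization is classical \cite{SW,KJ}, and approximation by finite gap curves was studied in \cite{Gr,KK}. The instability of helices behind Theorem \ref{thm:sharp} is also classical \cite{Be}. Our contribution is to make these constructions uniform, with constants that depend only on the energy of $u$.

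\subsection{Strategy of the proofs and outline}

The proof of Theorem \ref{thm:main} has two independent parts. The first is a bound in $L^2$ for the linearized flow at a smooth solution. We write this flow as a sum of residues, each of which grows like the square of a Floquet solution. By \eqref{eq:log}, this growth is governed by $y\int n\cdot J$, and \eqref{eq:bike} shows that this quantity never exceeds $E/2$.

The second part reduces the rough solution $v$ to smooth ones. If $v(0,\cdot)$ is $\eps$-close to a map of energy $E$, there is a circle $|\la|=N$, with $N$ of order $1/\eps$, on which the Floquet directions are close to $\pm v$. By \eqref{eq:cons} this persists for all time. The phases of the Floquet solutions involve $J$, on which we have no bound. It turns out that, up to small errors, $J$ affects all the phases through one and the same translation, and this defines $\sigma$. A Birkhoff factorization on the circle then gives a smooth map of bounded energy. It is $O(1/N)$-close to a translate of $v$, and it solves \eqref{eq:SM} up to an error $O(1/N)$ in $L^2$.

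Section \ref{sect:lax} justifies the Lax pair for weak solutions. Section \ref{sect:lin} contains the first part, and Sections \ref{sect:circle} and \ref{sect:approx} the second. The theorems are proved in Sections \ref{sect:th1} and \ref{sect:th2}. Two standard lemmas are proved in the Appendix.

\section{The Lax pair of a weak solution}\label{sect:lax}

Let $v$ be a solution, and let $\cY$ be the algebra $H^{1/2}\cap L^\infty(T^1)$. For $a\in\cY$, the product $a\,\pa_sv$ is the functional $\varphi\mapsto\langle\pa_sv,a\varphi\rangle$ on $\cY$. We write such pairings as integrals. Say that $\varphi_k\to\varphi$ \emph{boundedly} if $\varphi_k$ is bounded in $\cY$ and converges to $\varphi$ in $L^2$. This convergence is stable under products and under mollification at vanishing scales. It implies weak convergence in $H^{1/2}$, hence convergence of the pairings with $\pa_sv$.

A superscript $\delta$ denotes mollification in $s$ by an even nonnegative kernel. For smooth $\varphi$ we have $2\int\varphi\,v^\delta\cdot\pa_sv^\delta=-\int|v^\delta|^2\pa_s\varphi\to0$. Thus $v\cdot\pa_sv=0$, and $J\times v=\pa_sv$, as functionals on $\cY$.

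Let $\mathcal X$ be the class of $f\in L^\infty_{loc}(I,H^1_{loc}(\R))$ with $\pa_tf\in L^\infty_{loc}(I,H^{-1}_{loc}(\R))$. Its elements are continuous, and mollification in $s$ shows that the product and chain rules hold in $\mathcal X$.

\begin{lem}\label{lem:lax}
System \eqref{eq:lax} has a unique solution $\Phi(\cdot,\cdot,\la)\in\mathcal X$. It takes values in $SL_2(\C)$ and is entire in $\la$, with locally uniform bounds. Identities \eqref{eq:sym}--\eqref{eq:cons} hold.
\end{lem}

\begin{lem}\label{lem:prod}
For $j=1,2$, assume that $\pa_tf_j=a_j\cdot\pa_sv+b_j$, where $f_j$, $\pa_sf_j$, $a_j$ and $b_j$ belong to $L^\infty_{loc}(I,\cY)$. Then
$$
\frac d{dt}\int_{T^1}f_1\,\pa_sf_2=\int_{T^1}\pa_tf_1\,\pa_sf_2-\pa_tf_2\,\pa_sf_1.
$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem:lax}.}
Set $R_\delta:=\pa_sv^\delta+v^\delta\times J^\delta$. If $\varphi_\delta\to\varphi$ boundedly, then
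$$
\int R_\delta\cdot\varphi_\delta=\int\pa_sv\cdot\big((\varphi_\delta)^\delta+(\varphi_\delta\times v^\delta)^\delta\times v\big)\longrightarrow\int(\varphi\cdot v)\,v\cdot\pa_sv=0.
$$
Bounded sequences in $H^1$ have boundedly convergent subsequences. Hence $R_\delta(t)\to0$ in $H^{-1}$ for each $t$, with a bound uniform in $t$.

Restrict $\la$ to a disc. Let $\chi\ge0$ be smooth with integral one. If its support is small enough, there is for each $t$ a unique solution of $\pa_sK=\la vK$ with $\int\chi K\,ds=1$, and it is invertible and holomorphic in $\la$. Define $K_\delta$ in the same way from $v^\delta$. It is Lipschitz in $t$. For fixed $t$, it is bounded in $W^{1,\infty}_{loc}$ together with its inverse, and it converges locally uniformly to $K$.

Put $B:=\la J-\la^2v$ and $C_\delta:=K_\delta^{-1}(\pa_tK_\delta-B^\delta K_\delta)$. Since $\pa_tv^\delta=\pa_sJ^\delta$,
$$
\pa_sC_\delta=\la^2K_\delta^{-1}R_\delta K_\delta.
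$$
Therefore $C_\delta=c_\delta(t)+o(1)$ in $L^2_{loc}(\R)$. From $\int\chi\,\pa_tK_\delta=0$ we deduce that $c_\delta(t)\to c(t):=-\int\chi BK$. All bounds are uniform in $t$, so in the limit $\pa_tK=BK+Kc$. We take $\Phi:=KL$, where $L'=-cL$ and $L(0)=K(0,0)^{-1}$.

By the product rule, $\det\Phi$ is constant, and so is $\Phi^{-1}\tilde\Phi$ for any other solution $\tilde\Phi\in\mathcal X$ of the two differential equations. This gives uniqueness, independence of the disc, and \eqref{eq:sym}. The chain rule gives \eqref{eq:bike} and \eqref{eq:log}, and \eqref{eq:cons} follows.\qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:prod}.}
The identity holds for $f_1^\delta$ and $f_2^\delta$. Move both mollifiers onto the factors $\pa_sf_j$. These then converge boundedly, and we conclude by dominated convergence in $t$.\qed

\section{A sharp growth estimate for the linearized flow}\label{sect:lin}

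In this section all maps are smooth. The constants $C,c>0$ depend only on an upper bound for the energies involved.

\begin{prop}\label{prop:lin}
Let $(u^h)$ be a smooth family of solutions, $u:=u^0$ and $\xi:=\pa_hu^h|_{h=0}$. If $E(u)\le E$, then for every $t\in\R$
$$
\|\xi(t,\cdot)\|_2\le C(1+|t|)^Ce^{E|t|/4\pi}\,\|\xi(0,\cdot)\|_2.
$$
\end{prop}

\begin{cor}\label{cor:lip}
i) If $a,b:T^1\to S^2$ have energy at most $E$, then
$$
\|\cF_ta-\cF_tb\|_2\le C(1+|t|)^Ce^{E|t|/4\pi}\|a-b\|_2.
$$
ii) If $|t|\le1$, and $w(\tau):T^1\to S^2$ has energy at most $E$ for $\tau$ between $0$ and $t$, then
$$
\|w(t)-\cF_tw(0)\|_2\le C\sup_\tau\|(\pa_tw-w\times\pa_{ss}w)(\tau)\|_2.
$$
\end{cor}

We state three lemmas first and give all the proofs afterwards. We use the notation of Subsection \ref{sub:three} with $v=u$, and set $\Delta:=\frac12{\rm tr}\,M$.

\begin{lem}\label{lem:rate}
Every Floquet solution satisfies $\big|y\int_0^{2\pi}n\cdot J\,ds\big|\le E/2$. Moreover there is $y_0\in[2,C]$ such that $\big|\log|\mu|^2\big|\ge\pi|y|$ when $|y|\ge y_0$.
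\end{lem}

\begin{lem}\label{lem:contour}
For $0<\delta\le c$, let $\mathcal D$ be the $\delta$-neighborhood of the zeros of $1-\Delta^2$, and let $\Sigma:=\pa\mathcal D$. Then $\mathcal D\subset\{|y|\le C\}$, and its components have diameter at most $C\delta$. The length of $\Sigma$ in any vertical strip of width one is at most $C$, and $|1-\Delta^2|\ge\delta^C$ on $\Sigma$.
\end{lem}

\begin{lem}\label{lem:bessel}
Fix a time, and let $\pa_sU=\la uU$ with $U(0,\la)=1$. For $\eta\in L^2$ with $\eta\cdot u=0$, put $\hat\eta(\la):=\int_0^{2\pi}\Ad_{U(s,\la)}^{-1}\eta(s)\,ds$. Then for every $R>0$
$$
\sum_{k\in\Z}\ \sup_{|\la-k|\le R}|\hat\eta(\la)|^2\le C(E,R)\|\eta\|_2^2.
$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem:rate}.}
By \eqref{eq:bike}, $f:=n\cdot u$ satisfies $\pa_sf=y(1-f^2)+n\cdot\pa_su$. Let
$$
D:=\int(1-f^2),\qquad A:=\int n\cdot\pa_su,\qquad B:=\int n\cdot J.
$$
By periodicity, $yD=-A$. Since $(n\cdot\pa_su)^2+(n\cdot J)^2=(1-f^2)|\pa_su|^2$, the Cauchy--Schwarz inequality gives $A^2+B^2\le DE$. Hence $|yB|\,D=|AB|\le DE/2$. This is the first claim, because $B=0$ if $D=0$.

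We also obtain $D\le E/y^2$ and $\int|\pa_sf|\le2E/|y|$. For $|y|$ large, $f$ is therefore uniformly close to $1$ or to $-1$. The second claim follows from \eqref{eq:cons}.\qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:contour}.}
The function $f:=1-\Delta^2$ satisfies $|f|\le2e^{2\pi|y|}$ by \eqref{eq:log}, and $|f|\ge1$ for $|y|\ge y_0$ by Lemma \ref{lem:rate}. Consider a disc of radius $10y_0$ centered on the line $y=y_0$. By Jensen's formula it contains at most $C$ zeros $\la_i$, counted with multiplicity. Divide $f$ by their Blaschke product and apply Harnack's inequality. This gives $|f|\ge c\prod|\la-\la_i|$ on the concentric disc of radius $5y_0$. All the claims follow.\qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:bessel}.}
Let $G$ be a parallel frame, so that \eqref{eq:frame} holds with $\theta=0$. Then $\tilde U:=G^{-1}UG(0)$ solves $\pa_s\tilde U=(\la e_3+\psi)\tilde U$. In the Volterra series for $e^{-\la se_3}\tilde U$, the nonzero entries of the term of order $j\ge1$ are
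$$
(2i)^{-j}\int_{s>s_1>\dots>s_j>0}e^{\mp i\la(s_1-s_2+\cdots)}\psi_\pm(s_1)\psi_\mp(s_2)\cdots ds_1\cdots ds_j.
$$
By Plancherel's theorem in $s_1$ and Minkowski's inequality, their norm in $L^2(\R,d\la)$ is at most $C\|\psi\|_2\|\psi\|_1^{j-1}/(j-1)!$. Hence $\tilde U(s,\cdot)-e^{\la se_3}$ is bounded in $L^2(\R)$, uniformly for $s\in[0,2\pi]$.

Both matrices are unitary for real $\la$. Thus, up to a fixed rotation and an error of size $C\|\eta\|_1$ in $L^2(\R)$, $\hat\eta$ equals $\int_0^{2\pi}\Ad_{\exp(-\la se_3)}\Ad_G^{-1}\eta\,ds$. Since $\Ad_G^{-1}\eta\perp e_3$, this is a pair of Fourier transforms. So $\|\hat\eta\|_{L^2(\R)}\le C\|\eta\|_2$. Finally, $\hat\eta$ has exponential type at most $2\pi$. The Paley--Wiener theorem bounds it in $L^2$ on horizontal strips, and the mean value property concludes.\qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop:lin}.}
A dot denotes $\pa_h$ at $h=0$. Write $M=\Delta+V_0$ with $V_0\in\C^3$, so that $V_0\cdot V_0=4(1-\Delta^2)$. Set
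$$
m_0:=V_0/\sqrt{V_0\cdot V_0},\qquad m:=\Ad_\Phi m_0,\qquad S:=\Phi^{-1}\dot\Phi,\qquad\alpha:=S\cdot m_0,
$$
and $\beta(\la):=\alpha(0,2\pi,\la)$. The sign of the square root plays no role in $m\times\dot m$, $\alpha m$ and $\beta m$. These are meromorphic in $\la$, with poles only at the zeros of $1-\Delta^2$. Note that $\la=0$ is one of these zeros.

\smallskip
\noindent{\bf Step 1: A residue formula.}
Let $\Xi:=m_0\times\dot m_0$. From $\dot m=\Ad_\Phi(\dot m_0+S\times m_0)$ we get
\begin{equation}\label{eq:mdot}
m\times\dot m+\alpha m=\Ad_\Phi\Xi+\Ad_\Phi S.
\end{equation}
The last term is entire and vanishes at $\la=0$. By \eqref{eq:sym}, $m$ is periodic in $s$ and $\alpha(t,s+2\pi)=\alpha(t,s)+\beta$. For $j\in\Z$, define
$$
f_j(t,s,\la):=\Ad_{\Phi(t,s+2\pi j,\la)}\Xi-\Big(j-\frac{\la t}\pi\Big)\beta\,m(t,s,\la).
$$
Evaluating \eqref{eq:mdot} at $s+2\pi j$, we see that for every $j$ the function $f_j/\la$ has the same residues as $f/\la$, where
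$$
f:=m\times\dot m+\Big(\alpha+\frac{\la t}\pi\beta\Big)m.
$$

On the circles $|\la|=R_k$ of Lemma \ref{lem:wkb} we have $m=u-J/\la+O(\la^{-2})$ and $\dot m=\xi+O(\la^{-1})$. Since $u\cdot\xi=0$ and $u\cdot\dot J+\xi\cdot J=0$, it follows from \eqref{eq:lax} that
$$
\pa_s\alpha=\la\,m\cdot\xi=-J\cdot\xi+O(\la^{-1}),\qquad\pa_t\alpha=m\cdot(\la\dot J-\la^2\xi)=O(1).
$$
Hence $\alpha=O(1)$ and $\beta\to\beta_\infty:=-\int(J\cdot\xi)(0,s)\,ds$. Consequently $u\times f$ converges uniformly on these circles to $-\xi+\frac t\pi\beta_\infty\pa_su$.

Fix $t$, and take $\delta:=c/(1+|t|)$ in Lemma \ref{lem:contour}, with $c$ so small that the circles do not meet $\overline{\mathcal D}$. On each component of $\mathcal D$, choose an integer $j$ such that $|j-\la t/\pi|\le C$ throughout the component. The residue theorem gives
\begin{equation}\label{eq:res}
\xi(t,s)=\frac t\pi\beta_\infty\pa_su-\lim_{k\to\infty}\frac1{2\pi i}\int_{\Sigma\cap\{|\la|<R_k\}}u\times f_j\,\frac{d\la}\la.
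\end{equation}
The first term has $L^2$ norm at most $E|t|\,\|\xi_0\|_2$, where $\xi_0:=\xi(0,\cdot)$.

\smallskip
\noindent{\bf Step 2: Growth on $\Sigma$.}
Let $\la\in\Sigma$, and let $\zeta$ be a Floquet solution with $|\zeta_0|=1$. By \eqref{eq:log}, \eqref{eq:cons} and Lemma \ref{lem:rate}, the function $\ell(t):=\frac1{2\pi}\int_0^{2\pi}\log|\zeta|^2\,ds$ satisfies
$$
\Big|\ell'+\frac x\pi\log|\mu|^2\Big|\le\frac E{4\pi}.
$$
Since $|y|\le C$, both $\log|\mu|$ and the oscillation of $\log|\zeta|$ over a period are bounded. Therefore
$$
\log|\zeta(t,2\pi j)|^2\le\frac{E|t|}{4\pi}+\Big(j-\frac{xt}\pi\Big)\log|\mu|^2+C\le\frac{E|t|}{4\pi}+C.
$$
The matrices $\Phi(t,0)M\Phi(t,0)^{-1}=\Phi(t,2\pi)\Phi(t,0)^{-1}$ are bounded on $\Sigma$, uniformly in $t$. So $|m_0|+|m(t,0)|\le\delta^{-C}$. The spectral projections of $M$ are $\frac12\pm im_0$, and we infer that
$$
|\Phi(t,2\pi j)|^2\le\delta^{-C}e^{E|t|/4\pi}.
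$$
Finally, $M^{-1}\dot M=S(0,2\pi)=\la\hat\xi_0(\la)$ and $\Xi=V_0\times\dot V_0/(V_0\cdot V_0)$. Hence $|\Xi|+|\beta|\le\delta^{-C}|\la||\hat\xi_0|$, and
\begin{equation}\label{eq:fj}
|f_j(t,0,\la)|\le\delta^{-C}e^{E|t|/4\pi}|\la|\,|\hat\xi_0(\la)|\qquad\text{on }\Sigma.
\end{equation}

\smallskip
\noindent{\bf Step 3: Summation.}
Since $\pa_sf_j=\la u\times f_j$, we have for any $\eta\in L^2(T^1,\R^3)$
$$
\int_0^{2\pi}(u\times f_j)\cdot\eta\,ds=f_j(t,0,\la)\cdot\widehat{\eta\times u}(\la),
$$
where the transform is taken at time $t$. By Lemmas \ref{lem:contour} and \ref{lem:bessel},
$$
\int_\Sigma|\hat\xi_0|\,|\widehat{\eta\times u}|\,|d\la|\le C\|\xi_0\|_2\|\eta\|_2.
$$
Pairing \eqref{eq:res} with $\eta$ and using \eqref{eq:fj} completes the proof.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:lip}.}
i) The left-hand side is at most $\sqrt{8\pi}$, so we may assume that $\|a-b\|_2\le c/(1+|t|)$. Then $\|a-b\|_\infty^2\le C\|a-b\|_2\le(1+|t|)^{-1}$. Let $a^h$, $0\le h\le1$, be the radial projection of $(1-h)a+hb$ onto $S^2$. Its energy is at most $E+E/(1+|t|)$, and $|\pa_ha^h|\le2|a-b|$. Apply Proposition \ref{prop:lin} and integrate in $h$.

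ii) The $\tau$-derivative of $\cF_{t-\tau}w(\tau)$ is the derivative at $h=0$ of $\cF_{t-\tau}\big(\cF_{-h}w(\tau+h)\big)$. The inner family has derivative $\pa_tw-w\times\pa_{ss}w$. Apply Proposition \ref{prop:lin} and integrate in $\tau$.\qed

\section{The key step: Floquet solutions on a well chosen circle}\label{sect:circle}

In this section and the next, $v$ is an arbitrary solution and $u_0\in H^1(T^1,S^2)$ has energy $E$. We assume that
\begin{equation}\label{eq:setting}
\|v(0,\cdot)-u_0\|_2\le\eps,\qquad N_0\le N_*\le1/\eps,
\end{equation}
where $N_0$ is large in terms of $E$. Constants depend only on $E$. In particular they do not depend on $t$ or $T$.

A \emph{loop} is a function on the circle $\cC:=\{|\la|=N\}$. We denote by $[f]$ its mean, and by $|f|_q$ its $L^q$ norm for the normalized arclength measure. Let $\cA$ be the Banach algebra of loops that are H\"older continuous of exponent $1/8$ in the variable $\arg\la$. A scalar loop is called \emph{real} if $f(\bar\la)=\overline{f(\la)}$, and a loop in $SL_2(\C)$ is called real if $f(\bar\la)^*=f(\la)^{-1}$. The diagonal and off-diagonal parts of a matrix $H$ are written $H^d$ and $H^o$.

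\begin{prop}\label{prop:circle}
There exist $N\in[N_*,2N_*]$, a number $c_0\in\R$, continuous maps $\sigma:I\to\R$ and $g:I\times\R\to SU(2)$ with $\sigma(0)=0$, a real loop $\Psi_0\in\cA$ in $SL_2(\C)$, and real scalar loops $\rho\in\cA$ and $r\in\cC^\infty(I,\cA)$, such that the following hold for all $t\in I$.
\begin{enumerate}
\item The map $\nu:=\Ad_ge_3$ is periodic in $s$, and
$$
\|\pa_s\nu\|_2\le N\|\nu-v\|_2\le\sqrt E+2N\eps+CN^{-1/4}.
$$
\item $M\Psi_0=\Psi_0\,e^{(2\pi(\la+\rho)+c_0)e_3}$, and $\|\rho\|_\cA+N|\rho|_3+|r(t)|_3\le C$.
\item Define
\begin{align*}
F(t,s)&:=(\la+\rho)s-(\la^2+N^2)t+\int_0^tr(\tau)\,d\tau,\\
H(t,s)&:=g(t,s)^{-1}\Phi(t,s)\Psi_0\,e^{-F(t,s+\sigma(t))e_3}.
\end{align*}
Then $\|H(t,s)-1\|_\cA\le CN^{-1/8}$ for all $s$, and $\int_0^{2\pi}|H^o(t,s)|_{3/2}^2\,ds\le CN^{-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1: Choice of the circle.}
Let $G,\theta,\psi$ describe a periodic frame of $u_0$, and let $d:=\Ad_G^{-1}v(0,\cdot)-e_3$. Then $\|d\|_2\le\eps$ and $d_3=-|d|^2/2$. The coefficients in \eqref{eq:ric} are
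$$
a_3=\la+\theta+\la d_3,\qquad a_\pm=\psi_\pm+\la d_\pm.
$$
Let $\psi_{+,k}$ and $d_{+,k}$ be the Fourier coefficients of $\psi_+$ and $d_+$. The measure
$$
\mathfrak m:=\sum_{k\in\Z}\big(|\psi_{+,k}|^2+N_*^2|d_{+,k}|^2\big)\,\delta_{k-\theta}
$$
has mass at most $C$. We choose $N\in[N_*,2N_*]$ such that, for both signs and all $h>0$,
\begin{equation}\label{eq:goodN}
\dist(\pm N+\theta,\Z)\ge\tfrac1{10},\qquad\mathfrak m([\pm N-h,\pm N+h])\le Ch/N.
\end{equation}
The first condition excludes a set of measure at most $N_*/2$. By the weak type bound for the Hardy--Littlewood maximal function, the second excludes at most $N_*/4$ if $C$ is large. Set
$$
\Omega:=\Big\{\la:\ \big||\la|-N\big|<\frac{\jy}{100}\Big\},\qquad\omega=\omega(\la):=\frac1{N\jy}.
$$
On $\Omega$ we have $|\la|\le2N$, and $cN^{-2}\le\omega\le N^{-1}$.

Let $\la\in\Omega$ and $x'\in\Z-\theta$, and let $\pm$ be the sign of $x$. Then $|x\mp N|\le\frac1{100}+2|y|$. Distinguishing whether $|y|\le1/50$ or not, we get $|\la-x'|\ge c\jy$, and then $|\la-x'|\ge c(\jy+|x'\mp N|)$. So \eqref{eq:green} applies on $\Omega$, and a dyadic decomposition with \eqref{eq:goodN} gives
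\begin{equation}\label{eq:poisson}
\int\frac{d\mathfrak m(x')}{|\la-x'|^2}\le C\omega.
\end{equation}

\smallskip
\noindent{\bf Step 2: Floquet solutions at time zero.}
For $\la\in\Omega$, let $z_\pm^0:=-\frac i2\cG_\pm a_\pm$. By \eqref{eq:poisson}, $\|z^0_\pm\|_2^2\le C\omega$. Since $\big|\pa_s|z_\pm^0|^2\big|\le2|y||z_\pm^0|^2+|a_\pm||z_\pm^0|$ and $\|a_\pm\|_2\le C$, we also have $\|z_\pm^0\|_\infty\le CN^{-1/4}$. With $z_\pm=z_\pm^0+z_\pm^1$, equation \eqref{eq:ric} becomes
$$
z_\pm^1=\cG_\pm\big(\pm i\la d_3z_\pm+\tfrac i2a_\mp z_\pm^2\big).
$$
Here $\|\la d_3\|_1\le C/N\le C\sqrt\omega$. By \eqref{eq:green}, on the ball $\|z^1_\pm\|_\infty\le\sqrt\omega$ the right-hand side is bounded by $CN^{-1/4}\sqrt\omega$ and has Lipschitz constant at most $C\sqrt\omega$. Iteration therefore gives periodic solutions, holomorphic in $\la\in\Omega$, with
$$
\|z_\pm^1\|_\infty\le CN^{-1/4}\sqrt\omega,\qquad\|z_\pm\|_2\le C\sqrt\omega,\qquad\|z_\pm\|_\infty\le CN^{-1/4}.
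$$
By uniqueness, $z_-(\la)=-\overline{z_+(\bar\la)}$. Hence $\Psi_0:=G\,Z(z_+,z_-)|_{s=0}$ is real. Its columns are eigenvectors of $M$.

Let $\Psi:=\Phi\Psi_0$, and let $n_\pm$ be the directions of its columns. At $t=0$ we have $\|n_\pm\mp v\|_2\le2\|z_\pm\|_2+\eps$. By \eqref{eq:cons} the left-hand side does not depend on $t$ if $y\ne0$, and by continuity the same is true if $y=0$. Thus
\begin{equation}\label{eq:nL2}
\|n_\pm\mp v\|_2\le C\sqrt\omega\qquad\text{for all }t\in I,\ \la\in\Omega.
\end{equation}
Let $\zeta$ be the first column of $\Psi(t,s,iN)$, and let $g\in SU(2)$ have first column $\zeta/|\zeta|$. Then $\nu=n_+(\cdot,\cdot,iN)$. At $\la=iN$ we have $2N\|z_+^0\|_2\le\|a_+\|_2\le\sqrt E+N\eps$ and $\|z_+^1\|_2\le CN^{-5/4}$. Moreover $|\pa_s\nu|\le N|\nu-v|$ by \eqref{eq:bike}. This proves {\it 1}.

\smallskip
\noindent{\bf Step 3: Amplitudes and phases.}
Let $n$ be $n_+$ or $-n_-$. It solves \eqref{eq:bike}, up to the sign of $y$. Since $(n-\nu)\cdot(\nu\times n)=0$,
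$$
\big|\pa_s|n-\nu|^2\big|\le C|n-\nu|\,\big(N|v-\nu|+|y||n-v|\big).
$$
By \eqref{eq:nL2} and {\it 1}, the integral of the right-hand side is at most $CN^{-1/2}$. Hence $|n_\pm\mp\nu|\le CN^{-1/4}$ everywhere. We may therefore write
\begin{equation}\label{eq:decomp}
\Psi=g\,Z(q_+,q_-)\,e^{\phi e_3},\qquad|q_\pm|\le CN^{-1/4},\quad\|q_\pm\|_2\le C\sqrt\omega,
\end{equation}
where $q_\pm$ and $e^{\phi e_3}$ are uniquely determined. At $(t,s)=(0,0)$ we have $g^{-1}\Psi=1+O(N^{-1/4})$, and we take $\phi=O(N^{-1/4})$ there. This choice extends uniquely to a continuous function on $I\times\R\times\Omega$, which is holomorphic in $\la$ and satisfies $\phi(\bar\la)=\overline{\phi(\la)}$. By the definition of $g$,
\begin{equation}\label{eq:phiiN}
\phi(t,s,iN)=i\log|\zeta(t,s)|^2.
\end{equation}
Since $\zeta$ is a Floquet solution, $g(t,s+2\pi)=g(t,s)e^{c_0e_3}$ for some $c_0\in\R$. Compare \eqref{eq:decomp} at $s$ and $s+2\pi$. By continuity, $p:=\frac1{2\pi}(\phi(t,s+2\pi)-\phi(t,s))$ depends only on $\la$, and $M\Psi_0=\Psi_0e^{(2\pi p+c_0)e_3}$. We set $\rho:=p-\la$.

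Following Sym \cite{Sy}, we differentiate in $\la$. Let
$$
m:=\Ad_\Psi e_3,\qquad X:=e_3\cdot(\Psi^{-1}\pa_\la\Psi).
$$
By \eqref{eq:lax}, $\pa_sm=\la v\times m$ and
\begin{equation}\label{eq:dX}
\pa_sX=m\cdot v,\qquad\pa_tX=m\cdot J-2\la\,m\cdot v.
\end{equation}
By \eqref{eq:decomp}, $\|m-v\|_2^2\le C\omega$. As $m\cdot m=1$, we have $2(1-m\cdot v)=(m-v)\cdot(m-v)$. Also $X(t,s+2\pi)=X(t,s)+2\pi p'$. Therefore
\begin{equation}\label{eq:mv}
\|1-m\cdot v\|_1\le C\omega,\qquad p'=1+O(\omega).
\end{equation}
Similarly, \eqref{eq:phiiN} and \eqref{eq:log} give
\begin{equation}\label{eq:kappa}
p(iN)=iN\kappa,\qquad\kappa:=\frac1{2\pi}\int_0^{2\pi}\nu\cdot v\,ds=1+O(N^{-2}).
\end{equation}

For $\la\in\cC$, the disc of center $\la$ and radius $\jy/200$ lies in $\Omega$. Hence $|\pa_\la q_\pm|+|\pa_\la z_\pm|\le CN^{-1/4}/\jy$ on $\cC$. For $Z=Z(q_+,q_-)$, the diagonal entries of $Z^{-1}\pa_\la Z$ are $\pm\frac12(q_+\pa_\la q_--q_-\pa_\la q_+)/(1-q_+q_-)$. It follows that
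\begin{equation}\label{eq:Xphi}
|X-\pa_\la\phi|+|X(0,0,\la)|\le CN^{-1/2}/\jy\qquad\text{on }\cC.
\end{equation}

\smallskip
\noindent{\bf Step 4: One translation for all the phases.}
Let $Y:=X/p'$ and $Y_0:=\phi(\cdot,\cdot,iN)/p(iN)$. The function $Y_0$ is real, and by \eqref{eq:log}
\begin{equation}\label{eq:dY}
\kappa\,\pa_sY_0=\nu\cdot v,\qquad\kappa\,\pa_tY_0=\nu\cdot J.
\end{equation}
The functions $Y-s$ and $Y_0-s$ are periodic in $s$, with oscillations $O(\omega)$ and $O(N^{-2})$ respectively. Define
$$
\sigma(t):=Y_0(t,0)-Y_0(0,0),\qquad\Theta(t,\la):=\frac1{2\pi}\int_0^{2\pi}(Y-Y_0)\,\pa_sY_0\,ds.
$$
The weight $\pa_sY_0$ is bounded and has mean one, so $Y-Y_0=\Theta+O(\omega)$.

This weight produces a div-curl cancellation. Lemma \ref{lem:prod}, applied to $Y-s$ and $Y_0-s$, gives
$$
2\pi\,\pa_t\Theta=\int\pa_tY\,\pa_sY_0-\pa_tY_0\,\pa_sY.
$$
When we insert \eqref{eq:dX} and \eqref{eq:dY}, the terms containing $J$ combine into
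$$
(m\cdot J)(\nu\cdot v)-(\nu\cdot J)(m\cdot v)=(m\times\nu)\cdot(J\times v)=(m\times\nu)\cdot\pa_sv,
$$
which we can integrate by parts. We obtain $p'\pa_t\Theta=-2\la+\varrho$, where
$$
\varrho:=-\frac1{2\pi\kappa}\int_0^{2\pi}\pa_sm\cdot(\nu\times v)+\pa_s\nu\cdot(v\times m)+2\la(m\cdot v-1)(\nu\cdot v)\,ds.
$$
No derivative of $v$ remains, and $\varrho$ is continuous in $(t,\la)$. Since $|\pa_sm|\le2N|m-v|$ and $|\pa_s\nu|\le N|\nu-v|$,
$$
|\varrho|\le CN\|m-v\|_2\|\nu-v\|_2+CN\omega\le C/\jy.
$$
Together with \eqref{eq:Xphi}, this shows that on $\cC$, uniformly in $(t,s)$,
\begin{equation}\label{eq:dphi}
\pa_\la\phi=p'\,(s+\sigma(t))-2\la t+\int_0^t\varrho\,d\tau+O\big(N^{-1/2}/\jy\big).
\end{equation}

\smallskip
\noindent{\bf Step 5: Integration along the circle.}
On the upper half of $\cC$, let $r_0(t,\la):=\int_{iN}^\la\varrho(t,\la')\,d\la'$. Let $L:=\log(4N/\jy)$, so that $|L|_3\le C$. We have $|r_0|\le CL$. By \eqref{eq:mv} and \eqref{eq:kappa}, $|\rho|\le CL/N$ and $|\rho'|\le C/N$. This gives the bounds on $\rho$ in {\it 2}.

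Consider
$$
\eta_0:=\phi-p\,(s+\sigma(t))+(\la^2+N^2)t-\int_0^tr_0\,d\tau.
$$
At $\la=iN$ it equals $\phi(0,0,iN)+O(1/N)$, by the definition of $\sigma$. Hence \eqref{eq:dphi} gives $|\eta_0|+|\pa_\la\eta_0|\le CN^{-1/4}$ on the upper half circle. At $\la=\pm N$ both $\phi$ and $p$ are real, so
\begin{equation}\label{eq:imr}
\Big|\int_0^t\im r_0(\tau,\pm N)\,d\tau\Big|\le CN^{-1/4}.
\end{equation}
The function
$$
r_1:=r_0-i\sum_\pm\im r_0(t,\pm N)\,\max(1-|\la\mp N|,0)
$$
is real at $\pm N$, so it extends by reflection to a real loop. It is bounded by $CL$, and its Lipschitz constant in $\la$ is at most $C\log N$. Extend $r_1$ by zero outside $I$, and let $r$ be its mollification in time at scale $1/N$. Then $|r|\le CL$, which completes {\it 2}.

The mollification changes $\int_0^tr_1$, and its Lipschitz constant, by $O(N^{-1}\log N)$. In view of \eqref{eq:imr}, the real loop $\eta:=\phi-F(t,s+\sigma(t))$ and its Lipschitz constant in $\la$ are thus $O(N^{-1/4})$. Now $H=Z(q_+,q_-)e^{\eta e_3}$. So $H-1$ is $O(N^{-1/4})$, with Lipschitz constant $O(N^{3/4})$ in $\arg\la$. Interpolation gives $\|H-1\|_\cA\le CN^{-1/8}$. Finally, by Minkowski's inequality and \eqref{eq:decomp},
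$$
\Big(\int_0^{2\pi}|H^o|_{3/2}^2\,ds\Big)^{1/2}\le C\,|\sqrt\omega|_{3/2}\le\frac CN\Big(\int_0^{2\pi}|\sin\vartheta|^{-3/4}d\vartheta\Big)^{2/3}\le\frac CN.
$$
This proves {\it 3}.
\end{proof}

\section{A smooth approximate solution}\label{sect:approx}

\begin{prop}\label{prop:approx}
With $N$ and $\sigma$ as in Proposition \ref{prop:circle}, there is a smooth map $w:I\times T^1\to S^2$ such that for all $t\in I$
$$
\|v(t,\cdot)-w(t,\cdot+\sigma(t))\|_2\le\frac CN,\qquad\|\pa_sw\|_2\le C,\qquad\|\pa_tw-w\times\pa_{ss}w\|_2\le\frac CN.
$$
\end{prop}

Let $P$ be the projection of loops onto the powers $\la^k$ with $k\le0$, and let $Q:=1-P$. Both are bounded on $\cA$ by Privalov's theorem and on $L^{3/2}$ by M. Riesz's theorem, with norms independent of $N$. A \emph{factorization} of a loop $\Lambda$ is an identity $\Lambda=\Lambda_+\Lambda_-$ between loops in $SL_2(\C)$, with $\Lambda_+\in1+Q\cA$ and $\Lambda_-\in P\cA$. There is at most one, because $(1+Q\cA)\cap P\cA=\{1\}$. On $P\cA$ the mean is the value at $\la=\infty$, so it is multiplicative.

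\begin{proof}
{\bf Step 1: Definition of $w$.}
Let $\Lambda(t,s):=\Psi_0e^{-F(t,s)e_3}$, a smooth map into $\cA$. By Lemma \ref{lem:birk}, $H$ has a factorization $H_+H_-$. Since $\Phi$ is entire and equals $1$ at $\la=0$,
\begin{equation}\label{eq:fact}
\Lambda(t,s+\sigma(t))=\big(\Phi^{-1}gH_+g^{-1}\big)(t,s)\ \big(gH_-\big)(t,s)
\end{equation}
is a factorization as well. Thus $\Lambda$ has a factorization $\Lambda_+W$ at every point of $I\times\R$. The factors are smooth in $(t,s)$: near $(t_0,s_0)$, apply Lemma \ref{lem:birk} to $\Lambda_+(t_0,s_0)^{-1}\Lambda\,W(t_0,s_0)^{-1}$.

By uniqueness, $W$ is real. Since $\Lambda(t,s+2\pi)=M^{-1}\Lambda(t,s)e^{c_0e_3}$, uniqueness also gives $W(t,s+2\pi)=W(t,s)e^{c_0e_3}$. Hence
$$
\tilde m:=\Ad_We_3\in P\cA,\qquad w:=[\tilde m],\qquad b:=\tilde m-w,\qquad\gamma:=|b|_{3/2}
$$
are periodic in $s$. The map $w$ is smooth, and it takes values in $S^2$ because $[W]\in SU(2)$.

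By \eqref{eq:fact} and Lemma \ref{lem:birk}, $\|\tilde m\|_\cA\le C$ and
$$
|\tilde m(t,s+\sigma(t))-\nu(t,s)|_{3/2}\le C|H_-^o(t,s)|_{3/2}\le C|H^o(t,s)|_{3/2}.
$$
With Proposition \ref{prop:circle}, this gives the first claim, as well as
\begin{equation}\label{eq:gamma}
\gamma\le C,\qquad\|\gamma(t,\cdot)\|_2\le C/N.
\end{equation}

\smallskip
\noindent{\bf Step 2: The equation for $w$.}
Let $\pa$ be $\pa_s$ or $\pa_t$. Differentiating $\Lambda=\Lambda_+W$ gives $\Lambda_+^{-1}\pa\Lambda_++\pa W\,W^{-1}=-\pa F\,\tilde m$. Applying $P$, we find $\pa W\,W^{-1}=-P(\pa F\,\tilde m)$. Therefore
\begin{equation}\label{eq:dm}
\pa\tilde m=\tilde m\times P(\pa F\,\tilde m),\qquad\pa w=w\times[\pa F\,b].
\end{equation}
Set $m_1:=[\la b]$, $m_2:=[\la^2b]$ and $a:=[\rho b]$. Then $|m_1|\le N\gamma$, and $|a|\le C\gamma/N$ by H\"older's inequality. Since $\tilde m\cdot\tilde m=1$, we have $w\cdot m_1=0$. As $P(\la\tilde m)=\la b$, the equations \eqref{eq:dm} in $s$ read
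$$
\pa_s\tilde m=\la\,w\times b+D,\qquad\pa_sw=w\times(m_1+a),
$$
where $D:=w\times P(\rho b)+b\times P(\rho\tilde m)$. In particular $|\pa_sw|\le CN\gamma$, and the second claim follows from \eqref{eq:gamma}.

Because $\|\rho\|_\cA\le C$, we have $|D|_{3/2}\le C\gamma$. Hence $|\pa_sb|_{3/2}\le CN\gamma$ and $|\pa_sa|\le C\gamma$. Moreover
$$
\pa_sm_1=w\times m_2+[\la D],\qquad[\la D]=w\times[\la\rho b]+m_1\times[\rho\tilde m]=O(\gamma).
$$
We now differentiate $w\times\pa_sw=-m_1+w\times(w\times a)$. Since $|a||\pa_sw|\le C\gamma^2\le C\gamma$,
$$
w\times\pa_{ss}w=-w\times m_2+O(\gamma).
$$
On the other hand, \eqref{eq:dm} in $t$ gives
$$
\pa_tw=-w\times m_2+w\times[rb]=-w\times m_2+O(\gamma).
$$
The third claim follows from \eqref{eq:gamma}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:th1}

Let $u_0:=u(0,\cdot)$ and $T_1:=1+T$.

\medskip
\noindent{\bf Step 1: The estimate.}
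Let $\eps>0$ be such that $\|v(0,\cdot)-u_0\|_2\le\eps$. We prove the inequality with $\eps$ in place of the initial distance. If $\eps>N_0^{-1}T_1^{-5}$, we take $\sigma\equiv0$, since the left-hand side is at most $\sqrt{8\pi}$. Otherwise $N_*:=(T_1\eps)^{-1}\ge N_0T_1^4$ satisfies \eqref{eq:setting}. Propositions \ref{prop:circle} and \ref{prop:approx} then provide $N$, $\nu$, $w$ and a shift, which we call $\sigma_v$. By our choice of $N_*$,
$$
E(\nu(t,\cdot))\le E+C/T_1\qquad\text{for all }t\in I.
$$

We treat positive times; negative times are handled in the same way. Let $a_0:T^1\to S^2$ be a smooth map within $1/N_*$ of $u_0$ in $H^1$. For integers $0<k<T$, let $a_k$ be a smooth map within $1/N_*$ of $\nu(k,\cdot-\sigma_v(k))$ in $H^1$. For all $0\le k<T$,
$$
E(a_k)\le E+C/T_1,\qquad\|a_k-w(k)\|_2\le C/N.
$$
Proposition \ref{prop:approx} and both parts of Corollary \ref{cor:lip}, used over a unit time, give
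$$
\|\cF_\tau a_k-w(k+\tau)\|_2\le C/N\qquad\text{for }0\le\tau\le1,\ k+\tau<T.
$$
In particular $\|\cF_1a_k-a_{k+1}\|_2\le C/N$. Let $0\le t<T$, with integer part $K$. We apply Corollary \ref{cor:lip} i) at energy $E+C/T_1$ to get
\begin{align*}
\|\cF_ta_0-w(t)\|_2&\le\sum_{k=0}^{K-1}\|\cF_{t-k-1}\cF_1a_k-\cF_{t-k-1}a_{k+1}\|_2+\|\cF_{t-K}a_K-w(t)\|_2\\
&\le CT_1^Ce^{ET/4\pi}/N.
\end{align*}
Since $1/N\le T_1\eps$, it follows that
$$
\|v(t,\cdot)-(\cF_ta_0)(\cdot+\sigma_v(t))\|_2\le CT_1^Ce^{ET/4\pi}\eps.
$$
The same argument applies to $u$ in place of $v$, with the same $\eps$ and $a_0$, and yields a shift $\sigma_u$. We take $\sigma:=\sigma_v-\sigma_u$. This proves the theorem when $v(0,\cdot)\ne u_0$.

\medskip
\noindent{\bf Step 2: Equal initial data.}
Assume that $v(0,\cdot)=u_0$. Letting $\eps\to0$ in Step 1, we find continuous functions $\sigma_j$, with $\sigma_j(0)=0$, such that
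\begin{equation}\label{eq:sigmaj}
\sup_{t\in I}\|v(t,\cdot)-u(t,\cdot+\sigma_j(t))\|_2\to0.
\end{equation}
For each $t$ there is then $\varsigma(t)$ such that $v(t,\cdot)=u(t,\cdot+\varsigma(t))$. By \eqref{eq:SM}, the Fourier coefficients $u_k$ and $v_k$ are Lipschitz in $t$. They satisfy $v_k=e^{ik\varsigma}u_k$, and also $v_k'=e^{ik\varsigma}u_k'$ a.e., because the right-hand side of \eqref{eq:SM} commutes with translations. So $v_k/u_k$ is locally constant where $u_k\ne0$.

If $u(t,\cdot)$ is constant for some $t$, conservation of the mean shows that $u$ and $v$ are identically equal to this constant. Otherwise, near each time, some $u_k$ with $k\ne0$ stays away from zero. By \eqref{eq:sigmaj}, $e^{ik\sigma_j}$ converges uniformly there to a constant. As $\sigma_j$ is continuous, its oscillation near that time tends to zero. Hence $\sigma_j(t)\to0$ for every $t\in I$, and $v=u$.\qed

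\section{Proof of Theorem \ref{thm:sharp}}\label{sect:th2}

Write $u=(\sin\vartheta\cos\varphi,\sin\vartheta\sin\varphi,\cos\vartheta)$, and let $e_\vartheta$, $e_\varphi$ be the associated unit tangent vectors. Equation \eqref{eq:SM} becomes
\begin{align*}
\pa_t\vartheta&=-\sin\vartheta\,\pa_{ss}\varphi-2\cos\vartheta\,\pa_s\vartheta\,\pa_s\varphi,\\
\pa_t\varphi&=\pa_{ss}\vartheta/\sin\vartheta-\cos\vartheta\,(\pa_s\varphi)^2.
\end{align*}
Let $1\le k<\kappa<n$, where $k$ and $n$ are integers. Let $u$ be the solution for which $\vartheta$ is constant, $\sin\vartheta=\kappa/n$ and $\varphi=ns-n^2t\cos\vartheta$. It is the tangent vector of a helix, and its energy is $2\pi\kappa^2$.

For $\xi=Ae_\vartheta+Be_\varphi$ and $c:=2n\cos\vartheta$, the linearized system is
$$
(\pa_t+c\,\pa_s)A=-\pa_{ss}B,\qquad(\pa_t+c\,\pa_s)B=\pa_{ss}A+\kappa^2A.
$$
It has constant coefficients, so its smooth solutions are determined by their data. With $\Gamma:=k\sqrt{\kappa^2-k^2}$, one solution is
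$$
(A,B)=e^{\Gamma t}\cos\big(k(s-ct)\big)\,\big(k,\sqrt{\kappa^2-k^2}\big).
$$
Let $v^h$ be the solution whose datum is the radial projection of $(u+h\xi)(0,\cdot)$ onto $S^2$. At each time, $v^h=u+h\xi+o(h)$. The translates of $u(t,\cdot)$ form a circle in $L^2$, and its tangent $\pa_su=\kappa e_\varphi$ is orthogonal to $\xi(t,\cdot)$. The distance from $v^h(t,\cdot)$ to this circle is therefore $|h|\,\|\xi(t,\cdot)\|_2+o(h)$. Letting $h\to0$, we obtain
$$
K(u,t)\ge e^{\Gamma t}.
$$

For $\kappa=\sqrt2k$ we have $E=4\pi k^2$ and $\Gamma=k^2$, which is the first part of ii). For i), take $k=j$, $\kappa=\sqrt2j$, $n=2^{j+1}$ and $\vartheta<\pi/2$. Then $\Gamma=j^2$, while $\|u(0,\cdot)-e_3\|_{H^\alpha}\le C\kappa n^{\alpha-1}\to0$ for $0\le\alpha<1$.

Finally, let $\Gamma_0:=E/4\pi\ge2$ and $\kappa^2=2\Gamma_0$, and let $k$ be an integer nearest to $\sqrt{\Gamma_0}$. Then $|\Gamma_0-k^2|\le\sqrt{\Gamma_0}+\frac14<\Gamma_0$, and
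$$
\Gamma=\sqrt{\Gamma_0^2-(\Gamma_0-k^2)^2}\ge\Gamma_0-\frac{(\Gamma_0-k^2)^2}{\Gamma_0}\ge\Gamma_0-2.
$$
This completes the proof.\qed

\appendix
\numberwithin{lem}{section}

\section{On large spectral parameters and Birkhoff factorization}

The two lemmas below are standard. We prove them in the form in which they were used. The first is purely qualitative, and its constants may depend on the family $(u^h)$ in any way.

\begin{lem}\label{lem:wkb}
In the setting of Proposition \ref{prop:lin}, there are radii $R_k\to\infty$ such that $1-\Delta^2$ does not vanish on the annuli $\big||\la|-R_k\big|\le1/50$. On these annuli, for a suitable sign of $m$ and locally uniformly in $(t,s)$,
$$
m=u-J/\la+O(\la^{-2}),\qquad\dot m=\xi+O(\la^{-1}).
$$
\end{lem}

\begin{lem}\label{lem:birk}
Let $H$ be a loop in $SL_2(\C)$ with $\|H-1\|_\cA$ smaller than an absolute constant. Then $H$ has a factorization $H_+H_-$, which depends analytically on $H$ and satisfies $\|H_-\|_\cA\le C$ and $|H_-^o|_{3/2}\le C|H^o|_{3/2}$.
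\end{lem}

\noindent{\bf Proof of Lemma \ref{lem:wkb}.}
Choose periodic frames $G$ of $u^h(t,\cdot)$ that are smooth in $(h,t,s)$. We have
$$
\pa_t(e_3\cdot G^{-1}\pa_sG)-\pa_s(e_3\cdot G^{-1}\pa_tG)=u\cdot(\pa_su\times\pa_tu)=\pa_su\cdot\pa_{ss}u,
$$
and the right-hand side has zero mean. So $\theta$ does not depend on $t$. Choose $R_k\to\infty$ with $\dist(\pm R_k+\theta,\Z)\ge1/10$ at $h=0$. For small $h$, \eqref{eq:green} shows that $\cG_\pm$ and $\pa_h\cG_\pm=\pm i\,\pa_h\theta\,\cG_\pm^2$ are bounded on $L^\infty$, uniformly on the annuli.

Here \eqref{eq:ric} has $a_3=\la+\theta$ and $a_\pm=\psi_\pm$. Its formal power series solution in $1/\la$ has smooth coefficients and starts with $\pm\psi_\pm/(2\la)$. The first two terms solve \eqref{eq:ric} up to $O(\la^{-2})$. By the contraction principle, they can be corrected to an exact periodic solution, and the correction and its $h$-derivative are $O(\la^{-2})$.

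The multiplier of the first column is $\exp(-i\pi(\la+\theta)+O(1/\la))$, which differs from $\pm1$ for large $k$. Hence $\Delta^2\ne1$, and $m=\Ad_{GZ}e_3$ up to sign. Finally $Z=1+\la^{-1}e_3\times\psi+O(\la^{-2})$, so $\Ad_Ze_3=e_3+\psi/\la+O(\la^{-2})$, and this expansion may be differentiated in $h$. We conclude with \eqref{eq:frame}.\qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:birk}.}
A Neumann series gives a small solution $U\in Q\cA$ of $U=-Q\big((1+U)(H-1)\big)$, analytic in $H$. Then $H_-:=(1+U)H$ belongs to $P\cA$. The loop $\det(1+U)=\det H_-$ lies in $(1+Q\cA)\cap P\cA$, so it equals $1$. We take $H_+:=(1+U)^{-1}$. The off-diagonal parts satisfy
$$
U^o=-Q\big((1+U^d)H^o+U^o(H^d-1)\big),\qquad H_-^o=(1+U^d)H^o+U^oH^d.
$$
Since $Q$ is bounded on $L^{3/2}$ and $H^d-1$ is uniformly small, the first identity gives $|U^o|_{3/2}\le C|H^o|_{3/2}$. The second then gives the claim.\qed

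\end{document}
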